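\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Conflict-Free 4-Coloring of Planar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hlin\v{e}n\'y and M\'alik that every planar graph
has an open-neighborhood conflict-free coloring with $4$ colors, computable in polynomial time.
In such a coloring, each non-isolated vertex sees some color exactly once among its neighbors.
Like the original proof, ours contracts a matching and applies the Four Color Theorem.
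The difference lies in how the unmatched vertices are chosen.
Hall's theorem confines them to Gallai--Edmonds components with at most three neighbors,
and in each of these components a vertex of small degree in a suitable end-block does the job.
The resulting algorithm computes only one proper $4$-coloring and runs in quadratic time.
\end{abstract}

\section{Introduction}

Conflict-free colorings originate in the work of Even, Lotker, Ron and Smorodinsky~\cite{Even}
on frequency assignment, where each client needs a station whose frequency is used by no other station in range.
In the graph version considered here, the ranges are the open neighborhoods.
An \emph{open-neighborhood conflict-free coloring}, or \emph{CFON coloring}, of a graph gives a color to every vertex
so that each nonempty neighborhood $N(v)$ contains some color exactly once.
Adjacent vertices may share a color.
Such colorings are also called \emph{full}, as opposed to \emph{partial} ones, which may leave vertices uncolored.

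\medskip
For full CFON colorings of planar graphs, a bound of nine colors follows from Abel et al.~\cite{Abel}.
It was lowered to six by Bhyravarapu and Kalyanasundaram~\cite{BK}, and to five by Huang, Guo and Yuan~\cite{Huang},
whose proof rests on maximum matchings and the Gallai--Edmonds decomposition.
In the other direction, a CFON coloring of the $1$-subdivision of a graph restricts to a proper coloring of that graph~\cite{Abel}.
Hence four colors can be necessary, and an upper bound of four implies the Four Color Theorem.
This upper bound, see~\cite[Conjecture~9.1]{Fabrici}, was recently proved by Hlin\v{e}n\'y and M\'alik~\cite{HM}.
Their proof is a long case analysis, and they ask for a simplification.
Later papers treat the proper~\cite{JLS} and the closed-neighborhood~\cite{SS} variants,
but we know of no other proof of their theorem.

\subparagraph*{New contribution.}
We give a short proof of the following result.

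\begin{theorem}[Hlin\v{e}n\'y and M\'alik~\cite{HM}]\label{thm:main}
Planar graphs have full CFON colorings with at most four colors,
and there is a polynomial-time algorithm that finds one.
\end{theorem}

The starting point is that of~\cite{Huang,HM}.
If we contract a matching and color the result properly, then every matched vertex sees its own color exactly once, on its partner.
The whole difficulty is to choose the unmatched vertices well.
In~\cite{HM} they are moved along alternating paths until each reaches a favorable position,
and the moves must be shown not to interfere with one another.

We choose them once, in two steps.
Hall's theorem first selects the Gallai--Edmonds components that will contain an unmatched vertex (Lemma~\ref{lem:hall}).
Each selected component is then treated on its own, by looking at a vertex of minimum degree in an end-block (Lemma~\ref{lem:vacancy}).
The first step makes the localized Gallai--Edmonds theory of~\cite{HM} and its consistency lemmas unnecessary.
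The second replaces the long analysis of the two ``difficult cases'' of~\cite{HM},
together with the induction on degree-preserving contractions and the induction on nested triangle gadgets.

Several local devices are due to Hlin\v{e}n\'y and M\'alik: handles, wheel augmentations,
a degree bound, the Kempe exchanges, two of their three gadgets, and rematching along an alternating path,
possibly leaving a monochromatic path on three vertices.
We point these out where they occur and prove everything we need about them.
Beyond elementary graph theory, the existence proof assumes only Hall's theorem,
the Gallai--Edmonds theorem and the Four Color Theorem.

\subparagraph*{Paper organization.}
Section~\ref{sec:prelim} collects the standard tools.
Section~\ref{sec:light} selects the components with unmatched vertices,
Section~\ref{sec:kempe} proves a recoloring lemma,
and Section~\ref{sec:vacancy} selects the unmatched vertices themselves.
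The coloring is constructed in Section~\ref{sec:main}, and the running time is bounded in Section~\ref{sec:alg}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and parallel edges created by contractions are suppressed.
For a vertex set or subgraph $Z$ of $G$, we write $N_G(Z)$ for the set of vertices \emph{outside} $Z$ with a neighbor in~$Z$,
and we put $N[x]=N(x)\cup\{x\}$.
An \emph{end-block} of a connected graph is a block containing exactly one cut vertex of the graph.
The other vertices of this block form its \emph{tip}.
Tips induce connected subgraphs and are pairwise disjoint, and a connected graph with a cut vertex has at least two of them.

In a plane graph, two neighbors $u,v$ of $x$ are \emph{consecutive} if the edges $xu$ and $xv$ follow each other in the cyclic order around~$x$.
If they are non-adjacent, the edge $uv$ can be drawn without crossings alongside the path $uxv$.
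Doing so for all consecutive neighbors of $x$ is the \emph{wheel augmentation} at~$x$~\cite{HM}.

\subparagraph*{Colorings.}
A color is \emph{unique for} $v$ if exactly one neighbor of $v$ has it.
Thus a coloring is CFON if every non-isolated vertex has a unique color.

\begin{theorem}[Four Color Theorem~\cite{AH,RSST}]\label{thm:4ct}
A planar graph on $n$ vertices has a proper $4$-coloring, and one can be computed in time $O(n^2)$.
\end{theorem}

Following~\cite{HM}, a \emph{handle} is a pair of adjacent vertices of degree $2$ with a common neighbor.

\begin{observation}[cf.~\cite{HM}]\label{obs:handle}
If $\{y,z\}$ is a handle of $G$, then every CFON $4$-coloring of $G-\{y,z\}$ extends to one of~$G$.
\end{observation}

\begin{proof}
Let $v$ be the common neighbor.
Give $y$ and $z$ two distinct colors, avoiding the color of $v$ and,
if $v$ has further neighbors, one color that is unique for~$v$.
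Then each of $v,y,z$ has a unique color, and no other neighborhood has changed.
\end{proof}

\subparagraph*{Matching-theoretic tools.}
A graph $D$ is \emph{factor-critical} if $D-v$ has a perfect matching for every vertex~$v$.
In particular, $D$ has odd order.
A vertex of $G$ is \emph{inessential} if some maximum matching misses it.
We call the components of the subgraph induced by the inessential vertices the \emph{critical components} of~$G$.
Let $A(G)$ be the union of the sets $N_G(D)$ over all critical components~$D$,
and let $C(G)$ consist of the vertices that are neither inessential nor in~$A(G)$.

\begin{theorem}[Gallai~\cite{Gallai}, Edmonds~\cite{Edmonds}; see~\cite{LP}]\label{thm:ge}
In every graph $G$,
\begin{enumerate}[a)]
\item each critical component is factor-critical,
\item $G[C(G)]$ has a perfect matching, and
\item the vertices of $A(G)$ can be matched into pairwise distinct critical components.
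\end{enumerate}
\end{theorem}

We also use Hall's theorem~\cite{LP}: a subset $U$ of one side of a bipartite graph is covered by some matching
if $|N(S)|\ge|S|$ for all $S\subseteq U$.

\section{Light components and a degree bound}\label{sec:light}

Let $G$ be a planar graph and $A=A(G)$.
The unmatched vertices will lie in the critical components missed by the matching of Theorem~\ref{thm:ge}\,c).
We show that these components can be chosen to have few attachments.

\begin{definition}[Light and heavy components]
A critical component $D$ is \emph{light} if $|N_G(D)|\le3$,
at most one vertex of $D$ has three neighbors in $A$,
and at most one tip of $D$ has three neighbors in~$A$.
Otherwise $D$ is \emph{heavy}.
\end{definition}

Heavy components correspond to gadgets (I) and (II) of~\cite[Section~6]{HM}.
The count below also appears there, and is of a kind familiar from Nishizeki and Baybars~\cite{NB}.
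The final step is an instance of the Mendelsohn--Dulmage theorem~\cite{MD}.

\begin{lemma}\label{lem:hall}
The vertices of $A$ can be matched into pairwise distinct critical components so that every heavy component is used.
\end{lemma}

\begin{proof}
In each heavy component, select either one connected set with at least four neighbors in $A$,
or two disjoint connected sets with three neighbors in $A$ each.
Consider any $h$ heavy components.
Let $A'\subseteq A$ be the set of their neighbors and $p$ the number of sets selected in them.
Contract each of these sets, and keep only the $p$ resulting vertices, the set $A'$, and the edges between these two groups.
This is a simple bipartite planar graph with at least $2p+2h$ edges.
By Euler's formula it has at most $2(p+|A'|)$ edges, so $|A'|\ge h$.

By Hall's theorem, the bipartite graph of adjacencies between the critical components and $A$ has a matching covering all heavy components.
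Enlarge it to a maximum matching by augmenting paths, which never uncover a vertex.
By Theorem~\ref{thm:ge}\,c), the result covers $A$ as well.
\end{proof}

Few attachments force a vertex of small degree.

\begin{lemma}[cf.~\cite{HM}]\label{lem:degree}
Every nonempty set $K\subseteq V(G)$ with $|N_G(K)|\le3$ contains a vertex of degree at most $5$ in~$G$.
\end{lemma}

\begin{proof}
This is clear if $k=|K|\le3$.
Otherwise, the degree sum over $K$ is the number of edges with both ends in $K$ plus the number of edges with at least one end in~$K$.
This is at most $(3k-6)+(3(k+3)-6)<6k$.
\end{proof}

\section{Resolving wheels of degree four}\label{sec:kempe}

A properly colored cycle of length $3$ or $5$ uses some color exactly once, but a $4$-cycle need not.
We repair this by the Kempe exchanges of~\cite[Section~5]{HM}, which take a simple form behind a cut of size three.

\begin{lemma}\label{lem:kempe}
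Let $H$ be a plane graph and $X$ a set of vertices of degree $4$, such that consecutive neighbors of each $x\in X$ are adjacent.
Assume that each $x\in X$ lies in a set $Z$ such that $|N_H(Z)|\le3$ and $Z\cup N_H(Z)$ contains no other vertex of~$X$.
Then $H$ has a proper $4$-coloring in which every vertex of $X$ sees three colors.
\end{lemma}

\begin{proof}
Start with any proper $4$-coloring (Theorem~\ref{thm:4ct}).
Suppose that $x\in X$ sees only two colors.
We repair $x$ without changing the number of colors seen by any other $x'\in X$; repeating this proves the lemma.

Let the neighbors of $x$ be $t_1,t_2,t_3,t_4$ in cyclic order, colored $1,2,1,2$, and let $Z$ be the set given for~$x$.
One of the color sets $\{1,3\}$ and $\{2,4\}$ is used on at most one vertex of $N_H(Z)$, and by symmetry we assume it is $\{1,3\}$.
Let $L$ be the subgraph of $H-x$ induced by the vertices of $Z\cup N_H(Z)$ colored $1$ or~$3$.
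Note that no other $x'\in X$ lies in $L$ or has a neighbor in~$Z$.
\begin{itemize}
\item
Suppose that $t_1$ and $t_3$ lie in different components of $L$.
One of these two components avoids $N_H(Z)$.
It lies in $Z$, so it is a whole component of the subgraph of $H-x$ colored $1$ and~$3$.
Exchange $1$ and $3$ on it.
No neighbor of $x'$ is affected.
\item
Otherwise $L$ contains a $t_1$--$t_3$ path $P$, and the cycle formed by $P$ and $x$ separates $t_2$ from~$t_4$.
Let $Y$ be the component of $H-x-V(P)$ containing $t_2$, so $t_4\notin Y$.
Exchange $2$ and $4$ on~$Y$; these colors do not occur on~$P$.
If $x'\in Y$, then all neighbors of $x'$ lie in $Y$ or on $P$, so their colors are merely permuted.
If $x'\notin Y$, then $x'$ has no neighbor in~$Y$.
\end{itemize}
In both cases $H-x$ stays properly colored and $x$ now sees exactly three colors.
Give $x$ the fourth.
\end{proof}

\section{Choosing the unmatched vertex}\label{sec:vacancy}

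An unmatched vertex whose neighbors are all matched among themselves would see every color an even number of times.
For degrees $2$ and $4$ these are the difficult Cases~2B and~4C of~\cite{HM}.
We show that in a light component they can be avoided.

Let $x$ be a vertex of a factor-critical graph $D$, and let $R=V(D)\setminus N[x]$.
A \emph{link} is a path in $D$ of length at least $2$ that joins two distinct neighbors of $x$ and has all inner vertices in~$R$.
That links yield alternating paths is shown in~\cite[Section~7]{HM} by tracing intersections of paths.
We obtain this from a parity argument.

\begin{lemma}\label{lem:link}
Assume that $D-x$ has a perfect matching $M$ with no edge between $N(x)$ and~$R$.
Let $N(x)$ be partitioned into sets $S$ and $T$ that are joined by a link.
Then, for some $s\in S$ and $t\in T$, the graph $D[R\cup\{s,t\}]$ has a perfect matching not containing~$st$.
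\end{lemma}

\begin{proof}
Form $J$ from $D-x$ by deleting the edges inside $N(x)$ and identifying $S$ to a vertex $\sigma$ and $T$ to a vertex~$\tau$.
It suffices to find a perfect matching of~$J$.
Suppose there is none.
Then the restriction $M_R$ of $M$ to $R$, which misses only $\sigma$ and $\tau$, is a maximum matching of~$J$.

Let $y\in R$, and let $M_y$ be a perfect matching of $D-y$.
The symmetric difference $M\triangle M_y$ contains an alternating path from $y$ to $x$ that starts with an edge of~$M$.
Follow it until it first leaves~$R$.
It then enters $N(x)$ by an edge not in~$M$.
This gives an $M_R$-alternating path of even length in $J$ from $y$ to $\sigma$ or $\tau$,
and switching $M_R$ along it yields a maximum matching that misses~$y$.

So all vertices of $J$ are inessential, and by Theorem~\ref{thm:ge}\,a) all components of $J$ have odd order.
But the link puts $\sigma$ and $\tau$ in one component, whose other vertices are matched among themselves by~$M_R$.
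This component has even order, a contradiction.
\end{proof}

The next definition states what we need from an unmatched vertex.

\begin{definition}[Vacancy]
Let $D$ be a critical component of a plane graph~$G$.
A \emph{vacancy} $(x,M)$ of $D$ consists of a vertex $x\in V(D)$ with $\deg_G(x)\le5$
and a partition $M$ of $V(D)\setminus\{x\}$ into pairs, such that
\begin{enumerate}[a)]
\item $x$ has a \emph{lone} neighbor, that is, a neighbor in $G$ that is not paired with another neighbor of $x$; and
\item all pairs are edges of $G$, except that when $\deg_G(x)=4$,
one \emph{virtual} pair may consist of two non-adjacent consecutive neighbors of~$x$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:vacancy}
If a plane graph $G$ has no isolated vertices and no handles, then every light component $D$ of $G$ has a vacancy.
\end{lemma}

\begin{proof}
Let $A=A(G)$.
If $D$ has no cut vertex, put $B=D$ and $K=V(D)$.
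Otherwise, as $D$ is light, we can choose an end-block $B$ whose tip $K$ has at most two neighbors in~$A$.
In both cases $B$ has no cut vertex, at most one vertex of $B$ lies outside $K$,
all neighbors of vertices of $K$ lie in $V(B)\cup A$, and $|N_G(K)|\le3$.

If some $x\in K$ of degree at most $5$ has a neighbor in $A$,
then this neighbor is lone for any perfect matching of $D-x$, and we have a vacancy.
So assume that
\begin{equation}\label{eq:star}
\text{no vertex of $K$ of degree at most $5$ in $G$ has a neighbor in $A$.}
\end{equation}
Choose $x\in K$ with $d=\deg_G(x)$ minimum, and a perfect matching $M$ of $D-x$.
By Lemma~\ref{lem:degree} we have $d\le5$, and so $N[x]\subseteq V(B)$ by~\eqref{eq:star}.
We are done unless $M$ matches the neighbors of $x$ among themselves.
In that case $d\in\{2,4\}$, and we name the neighbors $a_1,\dots,a_d$ in cyclic order.

\medskip\noindent
\emph{We claim that some link joins two consecutive neighbors of~$x$.}
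Suppose not.
Note that if $a_i$ is not an end of any link, then all its neighbors in $B$ lie in $N[x]$.
Indeed, given a neighbor $y\in V(B)\setminus N[x]$,
the edge $a_iy$ and a shortest path from $y$ to $N[x]\setminus\{a_i\}$ in the connected graph $B-a_i$ would form a link.
\begin{itemize}
\item
Let $d=2$.
Then there is no link at all.
By symmetry $a_1\in K$, and so the neighbors of $a_1$ are $x$, $a_2$ and at most three vertices of~$A$.
By~\eqref{eq:star} it has no neighbor in~$A$.
Hence $\{x,a_1\}$ is a handle, a contradiction.
\item
Let $d=4$.
Suppose that $a_1,a_3$ are joined by an edge or a link, and so are $a_2,a_4$.
By planarity these two paths share an inner vertex, which yields a link between consecutive neighbors.
So, by symmetry, $a_2$ and $a_4$ are joined by neither an edge nor a link.
Then neither is an end of any link, and their neighbors in $B$ are among $x,a_1,a_3$.

One of $a_2,a_4$ lies in $K$ and has at most two neighbors in $A$.
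This follows from the choice of $K$ if $K$ is a tip, and from lightness if $K=V(D)$.
This vertex has degree at most $5$, hence by~\eqref{eq:star} at most $3$, contrary to the choice of~$x$.
\end{itemize}

This proves the claim.
Now apply Lemma~\ref{lem:link} with $S=\{a_i: i\text{ odd}\}$ and $T=\{a_i: i\text{ even}\}$
to obtain $s$, $t$ and a matching~$M'$.
If $d=4$, add the pair $N(x)\setminus\{s,t\}$ to $M'$.
Its vertices are consecutive, since one lies in $S$ and the other in~$T$.
As $s$ is a lone neighbor, $(x,M')$ is a vacancy.
\end{proof}

\section{Finishing the main proof}\label{sec:main}

\begin{theorem}[Existence part of Theorem~\ref{thm:main}]\label{thm:exist}
Every planar graph $G$ has a CFON $4$-coloring.
\end{theorem}

\begin{proof}
By induction and Observation~\ref{obs:handle}, we may assume that $G$ has no isolated vertices and no handles.
Fix a plane embedding of~$G$.

\medskip\noindent\emph{Pairing.}
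Take the matching of Lemma~\ref{lem:hall}.
By Theorem~\ref{thm:ge}, it extends to a matching that covers exactly $A(G)$, $C(G)$ and the critical components it uses.
The unused critical components $D_1,\dots,D_k$ are light, so by Lemma~\ref{lem:vacancy} each $D_i$ has a vacancy $(x_i,M_i)$.
Adding the pairs of all $M_i$, we have paired all vertices outside the independent set $X=\{x_1,\dots,x_k\}$.
A lone neighbor of $x_i$ stays lone, since the partner of a vertex of $A(G)$ lies in a critical component other than~$D_i$.

\medskip\noindent\emph{Coloring.}
Draw each virtual pair as a new edge, contract all pairs, and perform the wheel augmentation at every~$x_i$.
As $X$ is independent, no added edge is incident with $X$, so the additions do not interfere and we obtain a plane graph~$H$.
Let $Z_i$ be the image of $V(D_i)$ in~$H$.
Then $N_H(Z_i)$ is the image of $N_G(D_i)\subseteq A(G)$.
Hence $|N_H(Z_i)|\le3$, and $x_i$ is the only vertex of $X$ in $Z_i\cup N_H(Z_i)$.
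By Lemma~\ref{lem:kempe}, $H$ has a proper $4$-coloring in which every $x_i$ of degree $4$ in $H$ sees three colors.
Give each vertex of $G$ the color of its image.

\medskip\noindent\emph{Vertices in $X$.}
Each $x\in X$ has at most five neighbors in $G$, and has a unique color in $G$ as follows.
\begin{itemize}
\item If $\deg_H(x)\le3$, its neighbors in $H$ are pairwise adjacent, so the color of a lone neighbor is unique.
\item If $\deg_H(x)=4$, two colors are unique for $x$ in~$H$.
At most one pair consists of two neighbors of $x$, so one of these colors is also unique in~$G$.
\item If $\deg_H(x)=5$, its five neighbors in $G$ have distinct images, which lie on a $5$-cycle.
No color occurs three times on this cycle, so some color occurs exactly once.
\end{itemize}

\noindent\emph{Vertices outside $X$.}
So far, two adjacent vertices of $G$ have the same color exactly when they form a pair.
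Finally, whenever $M_i$ has a virtual pair, recolor $x_i$ with the color of that pair
(this produces the monochromatic three-vertex path of~\cite[Section~7]{HM}).
Such an $x_i$ has degree at most $3$ in $H$, so its other neighbors have colors different from that of the pair.
Now every vertex outside $X$ has exactly one neighbor of its own color:
its partner if its pair is an edge of $G$, and $x_i$ if it belongs to the virtual pair of~$M_i$.
As $X$ is independent, the colors seen by the vertices of $X$ have not changed.
The coloring is therefore CFON.
\end{proof}

\section{Conflict-free 4-coloring in quadratic time}\label{sec:alg}

No choice made in the proof is ever revised, so the proof is already an algorithm.
Its running time slightly improves the bound $O(n^2\log n)$ of~\cite{HM}.

\begin{theorem}[Algorithmic part of Theorem~\ref{thm:main}]
A CFON $4$-coloring of an $n$-vertex planar graph can be computed in time $O(n^2)$.
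\end{theorem}

\begin{proof}
In a graph with $O(n)$ vertices and edges, a maximum matching can be found in time $O(n^{3/2})$~\cite{MV}.
We follow the proof of Theorem~\ref{thm:exist} in four phases, each taking time $O(n^2)$.
\begin{enumerate}[(i)]
\item Repeatedly delete isolated vertices and handles, and embed the remaining graph.
Compute a maximum matching.
One further, unsuccessful, search of Edmonds' algorithm~\cite{Edmonds,LP} identifies the inessential vertices.
\item Find the blocks of the critical components and decide which components are heavy.
Obtain the matching of Lemma~\ref{lem:hall} by $O(n)$ linear-time searches for augmenting paths in a bipartite graph,
first using only the heavy components and then all critical ones.
\item Complete the pairing.
This takes one matching computation for $G[C(G)]$.
By the proofs of Lemmas~\ref{lem:link} and~\ref{lem:vacancy},
it takes at most two for each critical component $D$, in graphs no larger than~$D$.
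\item Build $H$ and color it by Theorem~\ref{thm:4ct}.
Perform at most one linear-time exchange from Lemma~\ref{lem:kempe} for each~$x_i$.
Transfer the colors to $G$, recolor the vertices $x_i$ with virtual pairs,
and restore the deleted vertices in reverse order.\qedhere
\end{enumerate}
\end{proof}

\section{Concluding remarks and questions}

The proof above answers the request for a simplification in~\cite{HM}.
It also confirms the suggestion made there that finding the obstructions in advance removes the need for repeated coloring.

Planarity is still used at several points besides the Four Color Theorem:
in two edge counts, in two separation arguments, and when edges are added between consecutive neighbors.
In contrast, the theorem of Huang, Guo and Yuan~\cite{Huang} on partial CFON $k$-colorings
needs only that every minor of the graph is properly $k$-colorable.
Does this hypothesis also guarantee a full CFON $k$-coloring?

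\begin{thebibliography}{99}

\bibitem{Abel}
Z.~Abel, V.~Alvarez, E.~D. Demaine, S.~P. Fekete, A.~Gour, A.~Hesterberg, P.~Keldenich, and C.~Scheffer.
Conflict-free coloring of graphs.
\emph{SIAM J. Discrete Math.}, 32:2675--2702, 2018.

\bibitem{AH}
K.~Appel and W.~Haken.
Every planar map is four colorable. Part I, and Part II (with J.~Koch).
\emph{Illinois J. Math.}, 21:429--567, 1977.

\bibitem{BK}
S.~Bhyravarapu and S.~Kalyanasundaram.
Combinatorial bounds for conflict-free coloring on open neighborhoods.
In \emph{WG 2020}. arXiv:2007.05585.

\bibitem{Edmonds}
J.~Edmonds.
Paths, trees, and flowers.
\emph{Canad. J. Math.}, 17:449--467, 1965.

\bibitem{Even}
G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky.
Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks.
\emph{SIAM J. Comput.}, 33:94--136, 2003.

\bibitem{Fabrici}
I.~Fabrici, B.~Lu\v{z}ar, S.~Rindo\v{s}ov\'a, and R.~Sot\'ak.
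Proper conflict-free and unique-maximum colorings of planar graphs with respect to neighborhoods.
\emph{Discrete Appl. Math.}, 324:80--92, 2023.

\bibitem{Gallai}
T.~Gallai.
Maximale Systeme unabh\"angiger Kanten.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 9:401--413, 1964.

\bibitem{HM}
P.~Hlin\v{e}n\'y and L.~M\'alik.
Conflict-free coloring planar graphs with 4 colors.
In \emph{ESA 2026}, LIPIcs 388, pages 33:1--33:20, 2026.
We refer to the full version with appendix (arXiv, June 2026).

\bibitem{Huang}
F.~Huang, S.~Guo, and J.~Yuan.
A short note on open-neighborhood conflict-free colorings of graphs.
\emph{SIAM J. Discrete Math.}, 34:2009--2015, 2020.

\bibitem{JLS}
A.~Jim\'enez, C.~N. Lintzmayer, and M.~Sambinelli.
Proper conflict-free 7-coloring of planar graphs.
arXiv:2608.00555, 2026.

\bibitem{LP}
L.~Lov\'asz and M.~D. Plummer.
\emph{Matching Theory}.
North-Holland, 1986.

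\bibitem{MD}
N.~S. Mendelsohn and A.~L. Dulmage.
Some generalizations of the problem of distinct representatives.
\emph{Canad. J. Math.}, 10:230--241, 1958.

\bibitem{MV}
S.~Micali and V.~V. Vazirani.
An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs.
In \emph{FOCS 1980}, pages 17--27.

\bibitem{NB}
T.~Nishizeki and I.~Baybars.
Lower bounds on the cardinality of the maximum matchings of planar graphs.
\emph{Discrete Math.}, 28:255--267, 1979.

\bibitem{RSST}
N.~Robertson, D.~P. Sanders, P.~D. Seymour, and R.~Thomas.
The four-colour theorem.
\emph{J. Combin. Theory Ser. B}, 70:2--44, 1997.

\bibitem{SS}
J.~Sedlar and R.~\v{S}krekovski.
Four colours are needed for closed-neighbourhood conflict-free colouring of planar graphs.
arXiv:2610.22559, 2026.

\end{thebibliography}

\end{document}
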